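\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\w}[1]{\mathtt{#1}}
\newcommand{\uw}[1]{\underline{\mathtt{#1}}}
\newcommand{\col}[1]{\mathsf{#1}}
\newcommand{\inv}{^{-1}}
\newcommand{\dv}{\preccurlyeq}
\newcommand{\der}{\rightsquigarrow}
\let\s=\sigma
\let\D=\Delta
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}

\title{On the length of words in braid word reversing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dehornoy and Wiest conjectured that, in the braid group $B_n$, word reversing and commutation relations, each followed by free reduction, can multiply the length $\ell$ of a word at most by a constant depending on $n$. We show that this holds if and only if $n\le3$. For right reversing alone, we replace their length bound $\frac123^n\ell$ with $\frac13n^5\ell$, and we bound the number of steps by $\frac1{48}n^7\ell^2$. The exponents $5$ and $7$ are optimal for permutation braids. When right reversing is combined with the positive braid relations, we show that lengths of order $\ell^{\lfloor n/2\rfloor}$ occur.
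\end{abstract}

\maketitle

Word reversing rewrites a braid word by replacing subwords $\s_i\inv\s_j$ (right reversing) or $\s_i\s_j\inv$ (left reversing) with equivalent words in which the signs come in the other order. It solves the word problem \cite{Dff}, and handle reduction \cite{Dfo} is built from it. This paper is about the length of the words that appear along the way.

The question was studied by Dehornoy and Wiest \cite{DeW}. They found a $4$~strand word from which left and right reversing, together with monotone equivalence (applying braid relations to positive or negative subwords), produce arbitrarily long freely reduced words. For an $n$~strand word of length $\ell$, they proved the upper bound $\frac123^n\ell$ for right reversing alone, and the bound $2^{n(n-1)\ell/2}$ for right reversing with monotone equivalence. Their example uses the relation $\s_1\s_2\s_1=\s_2\s_1\s_2$, and they expected linear growth without it.

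\begin{conj}\cite[Conjecture 12]{DeW}\label{C:DW}
For each $n$ there is a constant $C_n$ such that reversing steps and commutations, each followed by free reduction, can only transform an $n$~strand word of length $\ell$ into words of length at most $C_n\ell$.
\end{conj}

They also proposed a weaker form, in which each subword $\s_i^e\s_j^d\s_i^{-e}$ with $|i-j|\ge2$ is reduced too. Our first result settles both forms for every $n$. \emph{Full reduction} means cancelling all pairs $\s_i^e,\s_i^{-e}$ that are separated only by letters commuting with~$\s_i$.

\begin{prop}\label{P:Counter}
Conjecture~\ref{C:DW} holds if and only if $n\le3$. More precisely:\\
(i) For each $k$, some $4$~strand word of length $72k$ can be transformed into a word of length at least $4k^2$ by right reversing and commutations, with full reduction after each step.\\
(ii) Reversing and commutations, with free reduction after each step, transform $\s_1\inv\s_2\s_4\inv\s_3$ into arbitrarily long words. The same is true with full reduction for some $7$~strand word of length $10$.\\
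(iii) For $n=3$, one can take $C_3=2$.
\end{prop}

In the other direction, right reversing alone is polynomial in~$n$. A positive word is \emph{simple} if it represents a divisor of Garside's braid $\D_n$. We say that a word \emph{has $\ell$ simple factors} if it is a product of $\ell$ words, each simple or the inverse of a simple word. A word of length $\ell$ has $\ell$ simple factors.

\begin{prop}\label{P:Poly}
Let $w$ be an $n$~strand word with $\ell$ simple factors.\\
(i) Right reversing transforms $w$ only into words of length at most $\frac13n^5\ell$.\\
(ii) Every right reversing sequence from $w$ has at most $\frac1{48}n^7\ell^2$ steps.\\
(iii) The exponents $5$ and $7$ are optimal. For $n=9m$, there are simple words $u,v$ of length $4m^2$ such that $u\inv v$ is right reversible to a word of length at least $2m^5$, and its complete reversing takes at least $m^3\binom m2^2$ steps.
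\end{prop}

For fixed $n$, the quadratic bound on the number of steps is classical; see \cite{Dia}, and \cite{Fec} for a recent formalization of the algorithm. The issue is the dependence on~$n$. Autord and Dehornoy \cite{AuD} found words of length $\ell$ that require on the order of $\ell^4$ steps, but could prove only an exponential upper bound. The problem reappears as Question~4.5 of \cite{Dia}, and we know of no later progress. The letters of a word of length $\ell$ involve at most $2\ell$ strands, so (ii) gives the bound $3\ell^9$ whatever the number of strands.

Finally, one might hope that the exponential bound for right reversing with monotone equivalence can be made linear in $\ell$. It cannot.

\begin{prop}\label{P:Mono}
Allow right reversing and monotone equivalence.\\
(i) Let $n\ge4$, $h=\lfloor n/2\rfloor$ and $M\ge2$. Then $\D_n^{-5Mh}\D_n^{5Mh}$ can be transformed into a word of length at least $(M-1)^h$.\\
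(ii) An $n$~strand word with $\ell$ simple factors can only be transformed into words of length at most $\ell\,(n^2+2)^{\ell\lceil\log_2n\rceil}$.
\end{prop}

Thus, for fixed $n$, the length can grow like $\ell^{\lfloor n/2\rfloor}$. Part (ii) lowers the exponent $O(n^2\ell)$ of \cite{DeW} to $O(\ell\log^2n)$. Taking $M=3$ in (i) gives length $2^{\ell/30}$ from $\ell=30h$ simple factors. So, when $\ell$ counts simple factors and is proportional to $n$, the exponent in (ii) is optimal up to its logarithmic factor.

Conjecture~\ref{C:DW} was meant to imply that handle reduction works in linear space. Our examples are not sequences of handle reductions, so they close that route without deciding the question. The gaps that remain are listed in the last section.

\section{Word reversing}

Braid words are words in the letters $\s_1^{\pm1},\dots,\s_{n-1}^{\pm1}$, and $|w|$ is the length of~$w$.

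\begin{defi}
A \emph{right reversing step} replaces a subword $\s_i\inv\s_j$ with the empty word if $i=j$, with $\s_j\s_i\inv$ if $|i-j|\ge2$, and with $\s_j\s_i\s_j\inv\s_i\inv$ if $|i-j|=1$. In the last case the step is \emph{hexagonal}. \emph{Left reversing} is defined by changing all signs. A \emph{commutation} exchanges adjacent letters $\s_i^e,\s_j^d$ with $|i-j|\ge2$. A \emph{monotone equivalence} replaces a positive or negative subword with an equivalent word of the same sign.
\end{defi}

The result of full reduction is unique up to commutations, and each of its cancellations can be provoked by commutations followed by free reduction. Hence a derivation with full reduction can also be carried out under the rules of either form of Conjecture~\ref{C:DW}.

Write $x\dv y$ if the braid $x\inv y$ is positive. This is a lattice order on $B_n$, with join $\vee$. It is invariant under left multiplication, and under right multiplication by $\D=\D_n$. A word labels a path in the Cayley graph, which goes up along positive letters and down along negative ones.

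Number the strands by their initial positions. A simple braid is determined by the final order of its strands, or by its \emph{inversions}, the pairs $a<b$ of strands that cross. On simple braids, $\dv$ is inclusion of inversion sets, and the inversion set of $x\vee y$ is the transitive closure of the union of those of $x$ and $y$ \cite[Chapter 9]{Eps}.

\begin{lemm}\cite{Dff}\label{L:Lcm}
For positive words $u,v$, right reversing of $u\inv v$ terminates with a unique word $v'u'{}\inv$, where $u',v'$ are positive. Both $uv'$ and $vu'$ represent $u\vee v$.
\end{lemm}

As in \cite{DeW}, we follow individual crossings during right reversing. In a step $\s_i\inv\s_j\to\s_j\s_i\inv$, the two letters pass each other. In a hexagonal step $\s_i\inv\s_j\to\s_j(\s_i\s_j\inv)\s_i\inv$, the two old letters pass each other and become the middle ones. The outer letters are new. Each is a \emph{child} of its neighbour, and the two are \emph{twins}. Two letters meet at most once, twins never meet, and letters of the same sign never pass each other. Reversible subwords cannot overlap, so all complete reversing sequences from a given word consist of the same steps, in different orders.

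Fix factorizations $u=u_1\cdots u_p$ and $v=v_1\cdots v_q$ of two positive words, and put
$$g_{i,j}=(u_1\cdots u_i)\vee(v_1\cdots v_j).$$
The steps in which a descendant of $u_i\inv$ meets a descendant of $v_j$ form the \emph{cell} in row $i$ and column $j$. A cell is the complete reversing of some word $U\inv V$ into $V'U'{}\inv$. We call $U,V$ its negative and positive \emph{inputs}, and $U',V'$ its \emph{outputs}. The word $V$ leads from $g_{i-1,j-1}$ to $g_{i-1,j}$. The word $V'$ leads from $g_{i,j-1}$ to $g_{i,j}$, and it is the positive input in the next row. The same holds for $U,U'$ with rows and columns exchanged. All vertices of the cell lie between $g_{i-1,j-1}$ and $g_{i,j}$.

Say that some cells are \emph{antidiagonal} if their row indices increase while their column indices decrease. By first performing the cells that precede them, we can reverse $u\inv v$ to a word that contains their words $U\inv V$ as disjoint subwords.

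\begin{lemm}\cite[Lemma 10 and its proof]{DeW}\label{L:Grid}
Let $w$ be a product, in any order, of $q$ simple words and $p$ inverses of simple words. The right reversing of $w$ splits into at most $pq$ reversings of words $u\inv v$ with $u,v$ simple. Every word obtained from $w$ is a product of at most $p+q$ subwords of words obtained from such words $u\inv v$.
\end{lemm}

\section{Counterexamples}

We write $\w a,\w b,\dots$ for $\s_1,\s_2,\dots$ and $\w A,\w B,\dots$ for their inverses. In this section, words are taken up to commutations. An arrow denotes reversing of the underlined subword, followed by reduction.

\begin{proof}[Proof of Proposition~\ref{P:Counter}(i)]
Call \emph{run} a maximal subword in the letters $\w a,\w A,\w c,\w C$. A $4$~strand word is fully reduced exactly when it contains neither $\w{bB}$ nor $\w{Bb}$, and no run contains a letter and its inverse. Put
$$\alpha=\w{bacb},\qquad \pi=\alpha\inv\,\w{acb}\,\alpha,\qquad \rho=\w{Abccbaa}.$$
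With full reduction after each step, we have
\begin{equation}\label{E:Pass}
\alpha\inv\w a=\w{BCA}\uw{Ba}\to\w B\uw{Cb}\w{AB}\to\w c\,\alpha\inv,
\qquad
\w A\,\alpha=\uw{Ab}\w{acb}\to\w{ba}\uw{Bc}\w b\to\alpha\,\w C,
\end{equation}
and the same holds with $\w a$ and $\w c$ exchanged. Next,
\begin{align}
\pi&=\w{BCA}\uw{Ba}\w{cb}\,\alpha
\to\w B\uw{Cb}\w{ABcb}\,\alpha
\to\w{cBCA}\uw{Bc}\w b\,\alpha
\to\w{cB}\uw{Ab}\w C\,\alpha
\to\w{caBA}\uw{Cb}\w{acb}\label{E:Pi}\\
&\to\w{caBAbc}\uw{Ba}\w b
\to\w{caB}\uw{Ab}\w{cabA}
\to\w{caa}\uw{Bc}\w{bA}
\to\w{ac}\;\w{acb}\;\w{AC},\notag\\
\rho&=\uw{Ab}\w{ccbaa}
\to\w{ba}\uw{Bc}\w{cAbaa}
\to\alpha\,\w C\uw{Bc}\w{Abaa}
\to\alpha\,\w{bCB}\uw{Ab}\w{aa}\label{E:Rho}\\
&\to\alpha\,\w{bCa}\uw{Ba}
\to\alpha\,\w{baa}\uw{Cb}\w{AB}
\to\alpha\,\w{baabc}\,\alpha\inv.\notag
\end{align}

Let $w_d=\pi\,\w C^d\rho\,\w c^d$. This word has length $18+2d$, and its powers are fully reduced. Write
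$$w_d^M=\pi\,\w C^d\,\bigl(\rho\,\w c^d\,\pi\,\w C^d\bigr)^{M-1}\rho\,\w c^d .$$
Inside the parentheses, apply \eqref{E:Pi} to each $\pi$ and then \eqref{E:Rho} to each $\rho$. The middle part becomes
$$\bigl(\alpha\,\w{baabc}\;\alpha\inv\,\w a\,\w c^{d+1}\;\w{acb}\;\w A\,\w C^{d+1}\bigr)^{M-1}.$$
Within this part, use \eqref{E:Pass} to replace each $\alpha\inv\w a\,\w c^{d+1}$ with $\w c\,\w a^{d+1}\alpha\inv$, and each $\w A\,\w C^{d+1}\alpha$ with $\alpha\,\w A^{d+1}\w C$. The resulting word contains
$$\bigl(\alpha\inv\w{acb}\,\alpha\;\w A^{d+1}\;\w{Cbaabcc}\;\w a^{d+1}\bigr)^{M-2},$$
which is $w_{d+1}^{M-2}$ with $\w a$ and $\w c$ exchanged.

At every moment, the factor being transformed meets each of its neighbours either in a nonempty run whose letters all have the same sign, or in a pair $\w{bb}$. So no cancellation occurs besides the displayed ones. The first $\pi$ and the last $\rho$ are untouched, so the same derivation works inside any fully reduced word containing~$w_d^M$.

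Start from $w_0^{4k}$, of length $72k$, and repeat this $k$ times. Up to exchanging $\w a$ and $\w c$, the final word contains $w_k^{2k}$, whose length exceeds $4k^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Counter}(ii)]
It is observed in \cite{DeW} that a right step followed by a left step turns $\w{Ab}$ into $\w{bB\,Ab\,aA}$. We interleave two copies of this derivation so that the trivial pairs on the right protect one another. With free reduction only, and commuting letters where needed, we get
$$\uw{Ab}\w{Dc}\to\w{baBA}\uw{Dc}\to\w{baBc}\uw{dC}\w{AD}\to\w b\uw{aB}\w{DcdAD}\to\w{AbDc}\;\w{adAD}.$$
All the words involved end with $\w c$ or $\w D$. So the derivation remains valid in front of $(\w{adAD})^k$, and $\w{AbDc}$ transforms into $\w{AbDc}\,(\w{adAD})^k$ for every $k$.

For the fully reduced example, we encode words by strings of five symbols. In the $j$th place, the symbols stand for
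$$\col x=\s_{j+1}\inv\s_j\inv,\qquad \col y=\s_{j+1}\inv\s_j,\qquad \col y'=\s_{j+1}\s_j\inv,\qquad \col z=\s_{j+1}\s_j .$$
In such a word, each of the first two strands crosses each of the last five once. In places $1$ and $2$ we have
\begin{align*}
\col{xy}&=\w{BC}\uw{Ab}\to\w B\uw{Cb}\w{aBA}\to\w c\;\col{yx}\;\w A,\\
\col{xz}&=\uw{Bc}\w{Ab}\to\w{cbCB}\uw{Ab}\to\w c\;\col{zx}\;\w A,\\
\col{yz}&=\uw{Bc}\w{ab}\to\w{cbC}\uw{Ba}\w b\to\w c\;\col{zy}\;\w A.
\end{align*}
In places $j$ and $j+1$, the same exchanges emit $\s_{j+2}$ to the left and $\s_j\inv$ to the right, and these letters commute with the other symbols. Moreover, a single step in place $j$ gives each of
$$\col y\to\s_j\,\col y'\,\s_{j+1}\inv,\qquad \s_j\inv\,\col z\to\col z\,\s_{j+1}\inv,\qquad \col x\,\s_{j+1}\to\s_j\,\col x .$$
Applying these rules in places $1,2,3,5,4$, in that order, transforms $\col{yzyxy}$ into $\s_1\,w^*\s_6\inv$, where $w^*=\col y'\col z\,\col y'\col x\,\col y'$.

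Let $w=\col{yxyzy}$. Then $w^*$ is $w$ with all signs changed. Three exchanges lead from $w$ to $\col{yzyxy}$, either through $\col{yyxzy}$ and $\col{yyzxy}$, or through $\col{yxzyy}$ and $\col{yzxyy}$. The first route, and the second one with all signs changed, give derivations
\begin{align*}
w&\longrightarrow\s_4\s_5\s_4\,\s_1\;w^*\,\s_6\inv\,\s_2\inv\s_3\inv\s_2\inv,\\
w^*&\longrightarrow\s_5\inv\s_4\inv\s_5\inv\,\s_1\inv\;w\;\s_6\,\s_3\s_2\s_3 .
\end{align*}
Hence $g^kwh^k$ transforms into $g^{k+1}wh^{k+1}$, where
$$g=\s_4\s_5\s_4\s_5\inv\s_4\inv\s_5\inv,\qquad h=\s_3\s_2\s_3\s_2\inv\s_3\inv\s_2\inv .$$

It remains to check that full reduction does not interfere. Two letters cancel only if they are crossings of the same two strands, with no other crossing of either strand in between. After each step and its indicated cancellations, each of the first two strands still crosses each of the last five exactly once. So these ten letters cannot be deleted. Any letter that has not yet been emitted is separated by them from all other crossings of its two strands. The emitted letters form a prefix of $g^{k+1}$ and a suffix of $h^{k+1}$, which are fully reduced, except for one letter $\s_1$ and one letter $\s_6\inv$, which cancel at the end of the cycle.
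\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Counter}(iii)]
There are no commutations on three strands. Call a word \emph{alternating} if its letters have the same sign and consecutive letters differ. Give a factorization $w_1\cdots w_r$ into alternating words the weight $\sum_i\max(|w_i|,2)$. The initial word has a factorization of weight $2\ell$. Free reduction only removes letters from the ends of factors, so it does not increase the weight.

Up to symmetry, a hexagonal step replaces a final $\w A$ of some $w_i$ with $\w{ba}$, and an initial $\w b$ of $w_{i+1}$ with $\w{BA}$. After free reduction, each of these factors is still alternating, and its length $d$ has become $|d-3|$. Since $\max(|d-3|,2)\le\max(d,2)$ for $d\ge1$, the weight does not increase. So the length never exceeds $2\ell$.
\end{proof}

\section{Upper bounds for right reversing}

Let $u,v$ be simple words. A word obtained from $u\inv v$ labels a path from $u$ to $v$ through simple braids, so each of its letters exchanges two strands $a<b$. Following \cite{AuD}, we use these strands as the \emph{name} of the letter, and we view the name as the interval $[a,b]$. A positive or negative word read along such a path has no repeated name.

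Letters keep their names during reversing, and only letters with the same name cancel. In a hexagonal step, the lowest vertex has three consecutive strands $p,q,r$. Both edges go up from this vertex, so $p<q<r$. The two old letters are named $[p,q]$ and $[q,r]$, in some order, and the twins are both named $[p,r]$. In particular, \emph{the name of a child contains that of its parent}.

We use the cells given by the factorizations of $u$ and $v$ into single letters.

\begin{lemm}\label{L:Cell}
Consider a cell whose row and column come from letters named $I$ and~$J$.\\
(i) The names of its negative letters contain $I$, and those of its positive letters contain~$J$. The name of a letter created or cancelled in the cell contains both.\\
(ii) Two letters that meet in a hexagonal step of the cell belong to its inputs. No other hexagonal step of the cell involves the same three strands.
\end{lemm}

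\begin{proof}
The first assertion of (i) follows by descent. The second holds because letters are created and cancelled in pairs, with equal names and opposite signs.

For (ii), let the names be $[p,q]$ and $[q,r]$. One of them contains $I$ and the other contains $J$. They share only one point, so neither contains both $I$ and $J$. By (i), no letter with one of these names is created in the cell, and the name determines the sign. So the cell has exactly one letter named $[p,q]$ and one named $[q,r]$. They are input letters, and they meet only once.
\end{proof}

\begin{lemm}\label{L:Hex}
The reversing of $u\inv v$ has at most $\binom n3(|u|+|v|)$ hexagonal steps.
\end{lemm}

\begin{proof}
Suppose that the cell $(i,j)$ contains a hexagonal step on the strands $p<q<r$. Then $(p,q)$ is an inversion of $g_{i,j}$ but not of $g_{i-1,j-1}$. The braids $g_{i,j}$ increase along each diagonal $j-i=\text{constant}$, so this happens for at most one cell per diagonal. There are fewer than $|u|+|v|$ diagonals, and Lemma~\ref{L:Cell}(ii) allows one step per cell for each triple.
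\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Poly}(i) and (ii)]
Put $N=\binom n2$, and let $u,v$ be simple, so that $|u|,|v|\le N$. By Lemma~\ref{L:Hex}, the number of positive letters that ever appear in the reversing of $u\inv v$ is at most
$$N+2N\tbinom n3\le\tfrac13n^3N .$$
The same holds for negative letters. So every word that appears has length at most $\frac23n^3N\le\frac13n^5$.

Each step involves exactly one positive letter. If this letter survives the step, the lower end of its edge moves strictly up among the simple braids. So a positive letter takes part in at most $N$ steps, and there are at most $\frac13n^3N^2\le\frac1{12}n^7$ steps.

The general case follows from Lemma~\ref{L:Grid}, since $p+q=\ell$ gives $pq\le\ell^2/4$.
\end{proof}

\section{Lower bounds for right reversing}

We now show that the count in Lemma~\ref{L:Hex} has the right order.

\begin{proof}[Proof of Proposition~\ref{P:Poly}(iii)]
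Cut the $9m$ strands into consecutive blocks of size~$m$,
$$P<X<Y<Z<Q<X'<Y'<Z'<R .$$
Enumerate $X$ decreasingly as $x_1>\dots>x_m$, enumerate $Y$ and $Z$ increasingly as $(y_h)$ and $(z_k)$, and do likewise for the primed blocks. We define $u$ and $v$ by the names of their letters. Each word consists of $m$ rounds.
\begin{itemize}
\item In round $k$ of $u$, the strand $z_{m+1-k}$ crosses $Q$, and $z'_{m+1-k}$ crosses $R$. Then, for $h=1,\dots,m$, come the letters $[x_k,y_h]$ and $[x'_k,y'_h]$, in this order.
\item In round $k$ of $v$, the strand $x_{m+1-k}$ crosses $P$, and $x'_{m+1-k}$ crosses $Q$. Then, for $h=m,\dots,1$, come the letters $[y'_h,z'_k]$ and $[y_h,z_k]$, in this order.
\end{itemize}
Each word makes four disjoint pairs of adjacent blocks cross. Both are simple, of length $4m^2$. All their inversions join consecutive blocks, so two strands of the same block never cross during the reversing.

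Fix $k$ and $h$. Put $x=x_k$, $y=y_h$, $z=z_{m+1-k}$, and define $x',y',z'$ likewise. The letters $\lambda=[x,y]$ and $\lambda'=[x',y']$ are consecutive in $u$. The letters $\mu'=[y',z']$ and $\mu=[y,z]$ are consecutive in $v$. They determine a square of four cells. Below, $p,q,r$ range over $P,Q,R$.

\smallskip
\emph{Step 1: the corners.} Each of the nine corners of this square is the join of a prefix of $u$ and a prefix of $v$. We claim that $(p,q)$ is an inversion of the corner if and only if these prefixes contain $\lambda$ and $\mu$.

Indeed, $(p,q)$ is an inversion exactly when there is a chain $p<x_i<y_t<z_j<q$ whose four links occur in the prefixes. The link $[p,x_i]$ occurs if and only if $i\ge k$, whereas $[x_i,y_t]$ requires $i\le k$. So $x_i=x$, and similarly $z_j=z$. Now $[x,y_t]$ occurs if and only if $t<h$, or $t=h$ and $\lambda$ is included. Also, $[y_t,z]$ occurs if and only if $t>h$, or $t=h$ and $\mu$ is included. This proves the claim. In the same way, $(q,r)$ is an inversion if and only if the prefixes contain $\lambda'$ and $\mu'$.

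\smallskip
\emph{Step 2: the inputs of the last cell.} By Step~1, the positive output $V$ of the cell $(\lambda,\mu)$ contains all the letters $[p,q]$, and its positive input contains none. By Lemma~\ref{L:Cell}, every hexagonal step of this cell involves a negative input letter $[\,\cdot\,,y]$ and a positive input letter $[y,\cdot\,]$. So $[p,q]$ is a child of the input letter $[y,q]$. The surviving descendants of $[y,q]$ form a factor $V_q$ of $V$. All names in $V_q$ have the form $[\,\cdot\,,q]$, and every $[p,q]$ occurs there.

Symmetrically, the negative output $U$ of the cell $(\lambda',\mu')$ has a factor $U_q$ in which all names have the form $[q,\cdot\,]$, and every $[q,r]$ occurs.

The words $U$ and $V$ are the inputs of the cell $(\lambda',\mu)$. The strands of a block keep their order, so the factors $V_q$ appear in $V$ with $q$ increasing, and the factors $U_q$ appear in $U$ with $q$ decreasing. Thus they determine $m$ antidiagonal subcells $(U_q,V_q)$. For the same reason, $p$ decreases along $V_q$, and $r$ increases along $U_q$.

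\smallskip
\emph{Step 3: a subcell.} By Lemma~\ref{L:Cell}, each hexagonal step of the cell $(\lambda',\mu)$ involves a positive input letter $[a,b]$ and a negative input letter $[b,c]$. By the same lemma, the input letters $[p,q]$ and $[q,r]$ are not cancelled in this cell. So they meet in the subcell $(U_q,V_q)$, and they create twins named $[p,r]$.

A descendant of $U_q$ named $[p,r]$ must be a child of $[q,r]$, created when that letter meets $[p,q]$. So it is the negative twin. Likewise, the only descendant of $V_q$ with this name is the positive twin. Hence neither twin is cancelled in the subcell, and each output of the subcell has at least $m^2$ letters.

Divide the subcell further, with a row or column for each letter of $U_q$ or $V_q$, and take $p<p'$ and $r<r'$. The positive twin $[p,r]$ is created in the column of $[p,q]$, before the row of $[q,r']$. The negative twin $[p',r']$ is created in the row of $[q,r']$, before the column of $[p,q]$. Both survive, so they meet where this row and this column cross. The subcell therefore has at least $\binom m2^2$ steps.

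\smallskip
As $(k,h)$ increases lexicographically, $\lambda'$ moves forward in $u$ and $\mu$ moves backward in $v$. So the $m^2$ cells $(\lambda',\mu)$ are antidiagonal, and some word obtained from $u\inv v$ contains both outputs of each of the $m^3$ subcells. Its length is at least $2m^5$, and the subcells together have at least $m^3\binom m2^2$ steps.
\end{proof}

\section{Including monotone equivalence}

Write $w\der w'$ if $w'$ is obtained from $w$ by right reversing and monotone equivalence. In this section a positive braid stands for any positive word representing it.

We begin with the lower bound. Let $\bar x=\D\inv x\D$, so that $\bar\s_i=\s_{n-i}$. For a simple braid $f$, put $\partial f=f\inv\D$, so that $\partial\partial f=\bar f$, and write $[f]$ for the negative word $(\partial f)\inv$. For simple $f$ and $g$, write $f\lhd g$ if every $\s_i$ that divides $f$ on the right divides $g$ on the left.

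The generators that divide $\partial f$ on the left are those that do not divide $f$ on the right. So $f\lhd g$ implies $\partial f\vee g=\D$, and Lemma~\ref{L:Lcm} gives
\begin{equation}\label{E:Shift}
[f]\,g\der\bar f\,[g]\qquad\text{whenever }f\lhd g .
\end{equation}
We use the following result of Caruso, which is her Lemma~3.4 with words read backwards.

\begin{lemm}\cite{Car}\label{L:Car}
If $n\ge3$ and $f_0,f_5$ are simple braids other than $1$ and $\D$, there are simple braids $f_1,\dots,f_4$ with $f_0\lhd f_1\lhd\dots\lhd f_5$.
\end{lemm}

Assume $n\ge4$. Let $\delta=\D_{n-2}$, $\beta=\s_{n-1}$ and $\alpha=\partial(\delta\beta)$. In $\bar\alpha$, the first two strands cross the other $n-2$. So the only generator dividing $\bar\alpha$ on the left is $\s_2$, and we have $\bar\beta\bar\alpha=\bar\alpha\beta$ and $\s_{i+2}\bar\alpha=\bar\alpha\s_i$ for $1\le i\le n-3$. These products are therefore joins. For every $j\ge0$ we get
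\begin{equation}\label{E:Cable}
\bar\alpha\inv\,\bar\delta^{-j}\der\delta^{-j}\,\bar\alpha\inv,\qquad
\bar\alpha\inv\,\bar\beta\,\bar\delta^{j}\der\beta\,\delta^{j}\,\bar\alpha\inv .
\end{equation}
Apply Lemma~\ref{L:Car} to $f_0=\delta\beta$ and $f_5=\bar\beta$, and put
$$W=[f_0]f_1f_2f_3f_4f_5=\alpha\inv f_1f_2f_3f_4\,\bar\beta .$$

\begin{lemm}\label{L:Grow}
The word $\D^{-k}W^M\D^k$ can be transformed into a word that contains $M-1$ disjoint copies of $\delta^{-k}\delta^k$ or of $\bar\delta^{-k}\bar\delta^k$.
\end{lemm}

\begin{proof}
Let $Y_d=W\,(\bar\delta^{-d}\bar\delta^d\,W)^{M-1}$, so that $Y_0=W^M$. By symmetry, it suffices to prove $\D\inv Y_d\,\D\der\overline{Y}_{d+1}$. Since $\partial\bar\beta=\bar\delta\bar\alpha$, five applications of \eqref{E:Shift} give
$$W\der\bar\delta\bar\beta\cdot\bar f_1\bar f_2\bar f_3\bar f_4\cdot\bar\alpha\inv\bar\delta\inv .$$
Do this for every copy of $W$. Between two consecutive factors $\bar f_1\bar f_2\bar f_3\bar f_4$ we then find, using \eqref{E:Cable} and the fact that $\beta$ and $\delta$ commute letter by letter,
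$$\bar\alpha\inv\,\bar\delta^{-d-1}\,\bar\delta^{d+1}\bar\beta
\der\delta^{-d-1}\,\bar\alpha\inv\,\bar\beta\,\bar\delta^{d+1}
\der\beta\;\delta^{-d-1}\delta^{d+1}\;\bar\alpha\inv .$$
At the two ends we have $\D\inv\bar\delta\bar\beta\der\bar\alpha\inv$ and $\bar\alpha\inv\bar\delta\inv\D\der\beta$. The result is $\overline{Y}_{d+1}$.
\end{proof}

\begin{lemm}\label{L:Reach}
The word $\D^{-k-5M}\D^{k+5M}$ can be transformed into a word that contains $\D^{-k}W^M\D^k$.
\end{lemm}

\begin{proof}
Consider products of terms $f$ and $[f]$ with $f$ simple. Call such a product \emph{admissible} if, whenever a term $f$ or $[f]$ is followed by $g$, we have $f\lhd g$, and whenever it is followed by $[g]$, we have $\bar f\lhd g$. The product $W^M$ is admissible, because $\bar f_5=\beta\lhd\delta\beta=f_0$.

If an admissible product contains $f\,[g]$, replace this pair with $[\bar f]\,g$. The new product is admissible, and by \eqref{E:Shift} it transforms into the old one. Repeating this, we find $u\inv v\der W^M$, where $u$ and $v$ are products of $M$ and $5M$ simple braids. Both divide $\D^{5M}$ on the left, so $\D^{k+5M}=u\D^ku'=v\D^kv'$ with $u',v'$ positive. Thus $\D^{-k-5M}\D^{k+5M}$ is monotonously equivalent to $u'{}\inv\D^{-k}u\inv v\,\D^kv'$.
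\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Mono}(i)]
Let $\Lambda_n(k)$ be the supremum of the lengths of the words obtained from $\D_n^{-k}\D_n^k$. Lemmas~\ref{L:Grow} and~\ref{L:Reach} give
$$\Lambda_n(k+5M)\ge(M-1)\,\Lambda_{n-2}(k)\qquad(n\ge4).$$
Apply this $h-1$ times. Since $\Lambda_2(5M)$ and $\Lambda_3(5M)$ are at least $10M$, we obtain $\Lambda_n(5Mh)\ge(M-1)^h$.
\end{proof}

For the upper bound we need a property of paths that survives monotone equivalence.

\begin{defi}
A sequence of braids $x_0,\dots,x_L$ is \emph{convex} if $x_j\dv x_i\vee x_k$ for all $i\le j\le k$. Equivalently, for each braid $z$, the indices $t$ with $x_t\dv z$ form an interval.
\end{defi}

By the first form, convexity is preserved by maps that preserve joins. By the second, it is preserved when we insert a monotone path between two consecutive comparable terms. It is obviously preserved when terms are deleted.

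\begin{lemm}\label{L:Convex}
If $w$ has $\ell$ simple factors and $w\der w'$, then the path of $w'$ is a concatenation of at most $\ell$ convex paths.
\end{lemm}

\begin{proof}
Monotone paths are convex, so this is true for $w$. Consider one transformation. A convex path stays convex if we append an ascending edge or prepend a descending one. So we may push the cuts between the pieces uphill, discarding empty pieces, until each cut lies at a peak. The transformation then takes place inside one piece.

A monotone equivalence deletes terms and inserts a monotone path, so it preserves convexity. A reversing step at $x_j$ deletes $x_j$, inserts $x_{j-1}\vee x_{j+1}$, and inserts monotone paths on both sides of it, up to deleting repeated terms. Inserting the join of two consecutive terms preserves convexity, because the join is $\dv z$ exactly when both terms are.
\end{proof}

The halving argument in the next proof is of the kind used by Gusfield \cite{Gus} for parametric shortest paths.

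\begin{lemm}\label{L:Count}
A convex path whose vertices $x$ satisfy $1\dv x\dv\D_n^D$ has at most $(n^2+2)^{D\lceil\log_2n\rceil}$ vertices, counted with multiplicity.
\end{lemm}

\begin{proof}
Let $c(n)$ be the supremum of the number of vertices for $D=1$, so that $c(1)=1$. Split the strands into two intervals $I<J$ of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. Keeping only the strands of an interval preserves joins, by the description of joins as transitive closures. So a convex path has at most $2c(\lceil n/2\rceil)-2$ edges that exchange two strands of $I$ or two strands of $J$.

Remove these edges. In each remaining segment, all vertices are shuffles of the same two orderings of $I$ and $J$. The union of the inversion sets of two such shuffles is the inversion set of a third, which is therefore their join. By convexity, the vertices of the segment at which a given pair in $I\times J$ is not inverted form an interval. So each pair is exchanged at most twice, and the segment has at most $\frac12n^2+1$ vertices. Hence $c(n)\le(n^2+2)\,c(\lceil n/2\rceil)$, which gives $c(n)\le(n^2+2)^{\lceil\log_2n\rceil}$.

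We now prove the bound $c(n)^D$ by induction on $D$. The sequence $x_t\vee\D$ is convex, it lies between $\D$ and $\D^D$, and its consecutive terms are comparable. By induction, it consists of at most $c(n)^{D-1}$ constant stretches. On a stretch with value $y$ we have $y\D\inv\dv x_t\dv y$, because $x_t\vee\D\dv x_t\D$. So the stretch has at most $c(n)$ terms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Mono}(ii)]
Suppose that $w$ has $p$ negative and $q$ positive simple factors. Its path from $1$ lies between $\D^{-p}$ and $\D^q$. This remains true for all derived words, since each new vertex lies between an old vertex and the join of two old vertices. Translate by $\D^p$ and apply Lemmas~\ref{L:Convex} and~\ref{L:Count}.
\end{proof}

\section{A conjecture and some questions}

Proposition~\ref{P:Poly} gives the optimal exponents of $n$ when $\ell$ counts simple factors. We have not found them when $\ell$ counts letters. In that case the proposition places the best constant $C_n$ for right reversing between $\frac14\lfloor n/9\rfloor^3$ and $\frac13n^5$. The largest number of steps for a word of length $\ell$ lies between the order $\ell^4$ of \cite{AuD} and $3\ell^9$.

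For fixed $n$, Proposition~\ref{P:Mono} leaves a gap between a polynomial and an exponential. Each stage of our construction uses up two strands, and we see no way to recover them. This suggests the following statement, which we cannot prove.

\begin{conj}
For each $n$, the words obtained from an $n$~strand word of length $\ell$ by right reversing and monotone equivalence have length bounded by a polynomial in~$\ell$.
\end{conj}

Finally, we do not know whether reversing and commutations, followed by reduction, can produce words of unbounded length on four strands. The space complexity of handle reduction also remains open.

\end{document}
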